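# Refined Adams inequalities and optimal remainders for Riesz subcritical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Adams inequality of Fontana and Morpurgo for Riesz subcritical potentials on measure spaces, with no new assumption on the kernel. The condition $\|f\|_p\le1$ is replaced by a bound on a smaller seminorm of Marcinkiewicz type. The exponential constant is unchanged, and the excess of the $L^p$ norm costs only a linear factor, which is optimal. This produces an explicit remainder that can be subtracted from $\|f\|_p^p$. For regular kernels we determine all admissible homogeneous remainders, up to a factor arbitrarily close to 1. As applications we obtain inequalities of Adimurthi–Druet type for every Riesz subcritical potential and on every open subset of $\mathbb R^n$. In particular, the Moser–Trudinger inequality of any integer order is equivalent to the Poincaré inequality.

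## 1. Introduction

Sharp Moser–Trudinger inequalities of higher order are usually derived from exponential estimates for potentials. The model is Adams' inequality [A1] for $I_\alpha f=|x|^{\alpha-n}*f$, on a set $E\subseteq\mathbb R^n$ of finite measure:
$$\int_E\exp\Big[\frac1{|B_1|}|I_\alpha f|^{\frac n{n-\alpha}}\Big]dx\le C|E|,\qquad f\in L^{n/\alpha}(E),\quad\|f\|_{n/\alpha}\le1. \tag{1}$$
Fontana and Morpurgo [FM1], [FM3] extended (1) to operators
$$Tf(x)=\int_Mk(x,y)f(y)\,d\mu(y),\qquad x\in N,$$
between measure spaces $(M,\mu)$ and $(N,\nu)$. Throughout, $\beta>1$ and $p=\beta/(\beta-1)$. Let $k_1^*(x,\cdot)$ and $k_2^*(y,\cdot)$ be the nonincreasing rearrangements of $k(x,\cdot)$ and $k(\cdot,y)$, and let $k_1^*,k_2^*$ be their essential suprema in $x$ and $y$. Theorem 1 of [FM3] assumes that, for some $\gamma>1$ and $0<\sigma\le1$,
$$\begin{gathered}k_1^*(t)\le (A/t)^{1/\beta}\big(1+H(1+|\log t|)^{-\gamma}\big)\quad(0<t\le\tau),\qquad k_2^*(t)\le B_0t^{-\frac1{\sigma\beta}}\quad(t>0),\\ J_\tau:=\frac1A\sup_x\int_\tau^\infty k_1^*(x,t)^\beta dt<\infty .\end{gathered}\tag{2}$$
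Its conclusion is
$$\int_E\exp\Big[\frac\sigma A|Tf|^\beta\Big]d\nu\le Ce^{\sigma J_\tau}\big(\nu(E)+\tau^\sigma(1+J_\tau)\big),\qquad\|f\|_p\le1. \tag{3}$$
Morpurgo and Qin [MQ] observed that the first condition in (2) can be replaced by an integral one. They also treated the case $J_\tau=\infty$ on metric measure spaces.

The constant $\sigma/A$ cannot be increased in general. For differential operators, however, the norm condition is known to leave room for improvement. After the work of Lions [L] and of Adimurthi and Druet [AD], Tintarev [T] proved Moser's inequality on bounded planar domains under the condition $\|\nabla u\|_2^2-\lambda\|u\|_2^2\le1$, for $\lambda$ below the first eigenvalue. Results of this type were obtained for the gradient in $\mathbb R^n$ in [Y], [N], for order $m$ on bounded domains of $\mathbb R^{2m}$ in [LY], [DM], with singular weights in $\mathbb R^4$ in [WZ], and on the whole space in [MOR]. Each of them concerns a particular operator and a particular class of remainders.

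Here we ask how far the condition $\|f\|_p\le1$ can be relaxed in (3) itself. Let $k_s=k\chi_{\{|k|\le s\}}$, let $T_s$ be the operator with kernel $k_s$, and define
$$\Theta_L(s)=A\beta\log s+L,\qquad [f]_L=\sup_{x\in N,\ s\ge1}\frac{|T_sf(x)|}{\Theta_L(s)^{1/\beta}},\qquad R_L(f)=\|f\|_p^p-[f]_L^p. \tag{4}$$
For large $L$ we have $[f]_L\le\|f\|_p$. The main results are as follows.

- If only $[f]_L\le1$, then (3) remains true once the integrand is divided by $1+(\|f\|_p^p-1)_+\frac\sigma A|Tf|^\beta$ (Theorem 1).
- With no denominator, (3) holds when $\|f\|_p^p-\theta R_L(f)\le1$, for every $\theta<1$ and every large $L$, with a constant of order $(1-\theta)^{-1}$ (Corollary 2).
- For regular kernels, every admissible remainder is at most $(1+\epsilon)R_L$ for some $L$ (Theorem 6). The denominator and the rate $(1-\theta)^{-1}$ are both optimal (Theorem 7).

In Section 4 we apply these results on arbitrary open sets. One consequence answers the question left open in [FM3, Section 6]: the Poincaré inequality implies the sharp Moser–Trudinger inequality for every integer order. This was known for order one [BM], and for the two classes of domains studied in [FM3].

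Theorem 1 is a limiting form, with the sharp exponent, of the refined Sobolev inequalities of [A2] and [GMO]. Its denominator resembles the exact growth condition of [IMN], [MQ]. There the denominator compensates for slow decay of the kernel, while here it compensates for a large norm.

The proof uses neither rearrangements nor O'Neil's lemma. Its first step is a splitting argument in the tradition of Hedberg [H] and Chemin–Xu [CX]. The next two steps adapt the idea behind the Adams–Garsia lemma [A1], that a function which is almost extremal at one scale has little mass at finer scales.

## 2. Refined Adams inequalities for Riesz subcritical potentials

Let $\mu$ and $\nu$ be $\sigma$-finite, and let $k$ be measurable. We allow $k$ and $f$ to be vector-valued, in which case $kf$ is their inner product. We assume that there are positive constants $A,B,D,L_0,\sigma$ such that, for all $x\in N$, $y\in M$ and $s\ge1$,
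$$\mu(\{|k(x,\cdot)|>s\})\le Ds^{-\beta},\qquad\nu(\{|k(\cdot,y)|>s\})\le Bs^{-\sigma\beta}, \tag{5}$$
$$\int_M|k_s(x,y)|^\beta d\mu(y)\le A\beta\log s+L_0 . \tag{6}$$
These conditions follow from (2) after a normalization; see Note 1. We always take $L\ge L_0$, so that $[f]_L\le\|f\|_p$ by Hölder's inequality. The letter $E$ denotes a measurable subset of $N$ with finite measure.

**Theorem 1.** *Assume (5) and (6). Then $Tf$ is defined and finite a.e. for $f\in L^p(M)$. There is $C=C(\beta,\sigma,D/A)$ such that, for every $L\ge L_0$ and every $f\in L^p(M)$ with $[f]_L\le1$,*
$$\int_E\frac{\exp\big[\frac\sigma A|Tf|^\beta\big]}{1+(\|f\|_p^p-1)_+\,\frac\sigma A|Tf|^\beta}\,d\nu\le Ce^{\sigma L/A}\big(\nu(E)+B\big). \tag{7}$$

**Notes.**

**1.** Theorem 1 contains (3). Assume (2), discard null sets, and put $s_0=(1+H)(A/\tau)^{1/\beta}$. For $s\ge1$ and $t=\tau s^{-\beta}$ we have $\mu(\{|k(x,\cdot)|>ss_0\})\le t$. Since $\gamma>1$,
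$$\int_{|k|\le ss_0}|k|^\beta d\mu\le t(ss_0)^\beta+\int_t^\infty k_1^*(x,u)^\beta du\le A\beta\log s+A\big(J_\tau+C(\beta,\gamma,H)\big).$$
Replace $k,\mu,f$ by $k/s_0,\ s_0^\beta\mu,\ s_0^{1-\beta}f$. This changes neither $Tf$ nor $\|f\|_p$. Now (5) and (6) hold with $D=A(1+H)^\beta$, $B=(B_0^\beta\tau/A)^\sigma$ and $L_0=A(J_\tau+C)$. If $\|f\|_p\le1$, then $[f]_{L_0}\le1$ and the denominator in (7) equals 1. We recover (3), without the factor $1+J_\tau$.

**2.** Versions over the whole of $N$, with a regularized exponential, follow by taking $E=\{|Tf|\ge1\}$, as in [FM3, Lemma 4].

To interpret $R_L$, define for $a>0$
$$\Delta_L(f;x,s,a)=\|f\|_p^p-pa^{p-1}|T_sf(x)|+(p-1)a^p\,\Theta_L(s).$$
Minimizing in $a$ gives
$$R_L(f)=\inf_{x\in N,\ s\ge1,\ a>0}\Delta_L(f;x,s,a). \tag{8}$$
When $p=2$,
$$\Delta_L(f;x,s,a)=\min_\pm\|f\pm ak_s(x,\cdot)\|_2^2+a^2\big(\Theta_L(s)-\|k_s(x,\cdot)\|_2^2\big).$$
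Thus $R_L(f)$ is a penalized distance from $f$ to the multiples of the *Moser functions* $m_{x,s}=k_s(x,\cdot)|k_s(x,\cdot)|^{\beta-2}$, in the spirit of Bianchi and Egnell [BE].

**Corollary 2.** *Assume (5) and (6), and let $0\le\theta<1$. If $\|f\|_p^p-\theta R_L(f)\le1$, then*
$$\int_E\exp\Big[\frac\sigma A|Tf|^\beta\Big]d\nu\le\frac{C(\beta,\sigma,D/A)}{1-\theta}\,e^{\sigma L/A}\big(\nu(E)+B\big). \tag{9}$$

**Proof.** The hypothesis reads $(1-\theta)\|f\|_p^p+\theta[f]_L^p\le1$. Hence $b=\max\{[f]_L^p,\frac12\}\le1$. Let $g=b^{-1/p}f$, so that $[g]_L\le1$.

If $b=[f]_L^p$, then $(1-\theta)(\|f\|_p^p-b)\le1-b$. If $b=\frac12$, then $(1-\theta)\|f\|_p^p\le2(1-b)$. In both cases
$$\delta:=(\|g\|_p^p-1)_+\le\frac{4(1-b)}{1-\theta}.$$
Put $t=\frac\sigma A|Tg|^\beta$ and $c=\min\{1,\beta-1\}$. Then
$$\frac\sigma A|Tf|^\beta=b^{\beta-1}t\le t-c(1-b)t,\qquad 1+\delta t\le\frac4{c(1-\theta)}e^{c(1-b)t}.$$
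Now apply (7) to $g$. ///

The next corollary gives a practical way to recognize admissible remainders.

**Corollary 3.** *Assume (5) and (6). Let $\mathcal D\subseteq L^p(M)$, $\psi:\mathcal D\to[0,\infty)$ and $\lambda_*,K>0$. Suppose that*
$$\psi(f)\le\lambda_*^{-1/p}\|f-h\|_p+Ka \tag{10}$$
*whenever $f\in\mathcal D$, $a>0$, and $|h|\le a|m_{x,s}|$ for some $x\in N$, $s\ge1$. Then for each $\lambda\in[0,\lambda_*)$ there is $C$ such that*
$$\int_E\exp\Big[\frac\sigma A|Tf|^\beta\Big]d\nu\le C\big(\nu(E)+B\big)\qquad\text{if } f\in\mathcal D,\quad\|f\|_p^p-\lambda\psi(f)^p\le1. \tag{11}$$

**Proof.** Fix $x,s,a$ and $0<\epsilon<1$, and let $\Lambda=(p/\epsilon)^{\beta-1}$. Write $f=g+h$, where $g$ is the restriction of $f$ to $\{|f|>\Lambda a|m_{x,s}|\}$. The function
$$|f|^p-pa^{p-1}|k_s||f|+(p-1)a^p|k_s|^\beta$$
is nonnegative by Young's inequality, and it is at least $(1-\epsilon)|f|^p$ where $g\ne0$. By (6), its integral is at most $\Delta_{L_0}$. Therefore
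$$(1-\epsilon)\|g\|_p^p\le\Delta_{L_0}(f;x,s,a),\qquad|h|\le\Lambda a|m_{x,s}|. \tag{12}$$
Since $\Delta_L=\Delta_{L_0}+(p-1)(L-L_0)a^p$, we get from (10)
$$\psi(f)^p\le\frac{1+\epsilon}{\lambda_*}\|g\|_p^p+C_\epsilon a^p\le\frac{1+\epsilon}{(1-\epsilon)\lambda_*}\Delta_L(f;x,s,a),$$
for some $L$ independent of $f,x,s,a$. If $\epsilon$ is small, (8) gives $\lambda\psi^p\le\theta R_L$ with $\theta<1$, and Corollary 2 applies. ///

Suppose in particular that $\psi\not\equiv0$ is a bounded seminorm on $L^p(M)$, and let $\lambda_1=\inf\|f\|_p^p/\psi(f)^p$. Then (10) holds with $\lambda_*=\lambda_1$ as soon as
$$\sup\big\{\psi(h):\ |h|\le|m_{x,s}|,\ x\in N,\ s\ge1\big\}<\infty. \tag{13}$$
If $\lambda>\lambda_1$, the constraint in (11) is satisfied on a nonempty open cone. So (11) fails, unless $Tf=0$ a.e. on $E$ for all $f$.

**Corollary 4.** *Assume only (5) and (6). Then (11) holds on $L^p(M)$ in the following cases:*

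*i) $\psi(f)=\|f\|_{p,\infty}:=\sup_{0<\mu(F)<\infty}\mu(F)^{-1/\beta}\int_F|f|\,d\mu$ and $0\le\lambda<1$;*

*ii) $\psi(f)=\|Tf\|_{L^q(F)}$, where $\nu(F)<\infty$ and $1\le q<\infty$, and $0\le\lambda<\lambda_1$.*

**Proof.** We check (13). Let $|h|\le|m_{x,s}|$. The restriction of $h$ to $\{|k(x,\cdot)|\le1\}$ has $L^p$ norm at most $L_0^{1/p}$. By (5), the rest of $h$ is bounded in weak $L^p$. Since $\|f\|_{p,\infty}\le\|f\|_p$, this proves i).

For ii), let $h_j$ be the restriction of $h$ to $\{2^j<|k(x,\cdot)|\le2^{j+1}\}$, for $j\ge0$. By (5),
$$\|h_j\|_r^r\le C2^{-j(\beta-1)(p-r)},\qquad1\le r\le p.$$
Theorem 1 shows that $T:L^p(M)\to L^{2q}(F)$ is bounded, so $\|Th_j\|_{L^{2q}(F)}\le C$. We also have $|T_1h_j|\le\|h_j\|_1$. Together with Lemma 5 below, this gives $\|Th_j\|_{L^1(F)}\le C2^{-cj}$ for some $c>0$. By Hölder's inequality, $\sum_j\|Th_j\|_{L^q(F)}\le C$. ///

If $\|f\|_p\le1$, then $(1+\lambda\psi(f)^p)^{1/p}f$ satisfies the constraint in (11). So ii) implies the inequality in the form of Adimurthi and Druet, with exponential constant $\frac\sigma A\big(1+\lambda\|Tf\|_{L^q(F)}^p\big)^{\beta-1}$.

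We turn to Theorem 1. For $g\ge0$ let
$$S_sg(x)=\int_{\{|k(x,\cdot)|>s\}}|k(x,y)|g(y)\,d\mu(y).$$
The following lemma is proved in the Appendix.

**Lemma 5.** *Assume (5). There are $r=r(\beta,\sigma)\in(1,p)$ and $C=C(\beta,\sigma,D)$ such that, for $s\ge1$,*
$$S_sg\le pDs^{1-\beta}\|g\|_\infty,\qquad\int_N(S_sg)^rd\nu\le CBs^{(\beta-1)(p-r)-\sigma\beta}\int_Mg^rd\mu. \tag{14}$$

**Proof of Theorem 1.** By (6), the integral $T_1f$ converges absolutely. Applying (14) to $|f|\chi_{\{|f|\le1\}}$ and to $|f|\chi_{\{|f|>1\}}$, we see that $S_1|f|<\infty$ a.e. Thus $u=Tf$ is defined and finite a.e.

Replace $\mu$ by $\frac\sigma A\mu$ and $f$ by $(\frac\sigma A)^{-1/p}f$. This reduces us to the case $A=\sigma$. Increasing $L$ by 1, we may also assume $L\ge1$. From now on, constants depend only on $\beta,\sigma,D$.

Put $\delta=(\|f\|_p^p-1)_+$, and for integers $j\ge0$ let
$$s_j=e^{j/(\sigma\beta)},\qquad\eta_j=j+L,\qquad a_j=\eta_j^{-1/p},\qquad t_j=a_js_j^{\beta-1}.$$
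The hypotheses give, for all $x$,
$$|T_{s_j}f(x)|^\beta\le\eta_j,\qquad\int_M|k_{s_j}(x,y)|^\beta d\mu(y)\le\eta_j.$$
For $i\le j$ we have $\eta_j/\eta_i\le1+j-i$, and hence
$$t_i\le C_1e^{-(j-i)/(2\sigma p)}\,t_j. \tag{15}$$
Fix $c_1=1/(4\beta pD)$, $c_2=c_1/C_1$ and $c_3=c_2^{p-1}/(2p)$. Let $j_0\ge0$ be the least integer with $c_3s_{j_0}\ge1$.

The set where $|u|^\beta\le\eta_{j_0+1}$ contributes at most $Ce^L\nu(E)$ to (7). It remains to consider
$$N_j=\{\eta_{j+1}<|u|^\beta\le\eta_{j+2}\},\qquad j\ge j_0.$$
On $N_j$ the function $w_j=|u|-|T_{s_j}f|$ satisfies $w_j\ge\eta_{j+1}^{1/\beta}-\eta_j^{1/\beta}\ge a_j/(2\beta)$. So $N_j$ is the union of the sets
$$N_{j,z}=\{x\in N_j:\ z\le2\beta w_j(x)/a_j<2z\},\qquad z=1,2,4,\dots$$
On $N_{j,z}$ we have
$$S_{s_j}|f|\ge\frac{za_j}{2\beta},\qquad|T_{s_j}f|\ge\eta_j^{1/\beta}\Big(1-\frac z{\eta_j}\Big). \tag{16}$$
Finally, let $G_i=\{|f|>c_2t_i\}$ and $m_i=\int_{G_i}|f|^pd\mu$.

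*Step 1. For every $i\ge j_0$ and every $z$,*
$$\sum_{j\ge i}\frac{e^j}{\eta_j}\,\nu(N_{j,z})\le CBz^{-r}m_i. \tag{17}$$

Let $F_j=\{|f|>c_1t_j\}$. By (14), $S_{s_j}(|f|\chi_{F_j^c})\le a_j/(4\beta)$. By (16), it follows that $S_{s_j}(|f|\chi_{F_j})\ge za_j/(4\beta)$ on $N_{j,z}$. Chebyshev's inequality and (14) give
$$\nu(N_{j,z})\le CB(za_j)^{-r}s_j^{(\beta-1)(p-r)}e^{-j}\int_{F_j}|f|^rd\mu=CBz^{-r}\eta_je^{-j}\int_{F_j}t_j^{p-r}|f|^rd\mu.$$
At a given point, compare each $t_j$ with the term of largest index for which the point lies in $F_j$. By (15) this yields
$$\sum_{j\ge i}t_j^{p-r}\chi_{F_j}\le C|f|^{p-r}\chi_{G_i},$$
and (17) follows.

*Step 2. If $i\ge j_0$ and $N_{i,z}\ne\emptyset$, then*
$$m_i\le2\delta+C_2z/\eta_i. \tag{18}$$

Take $x\in N_{i,z}$, and put $\kappa=|k_{s_i}(x,\cdot)|$ and $a=a_i$. We claim that
$$pa^{p-1}\kappa|f|\le\big(1-\tfrac12\chi_{G_i}\big)|f|^p+(p-1)a^p\kappa^\beta+Ca^p\kappa^\beta\chi_{\{\kappa>c_3s_i\}}.$$
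Outside $G_i$ this is Young's inequality. On $G_i\cap\{\kappa>c_3s_i\}$ it is Young's inequality with a small parameter. On $G_i\cap\{\kappa\le c_3s_i\}$ it holds because
$$pa^{p-1}\kappa\le\tfrac12(c_2t_i)^{p-1}\le\tfrac12|f|^{p-1}.$$
Since $c_3s_i\ge1$, (5) gives $\int_{\kappa>c_3s_i}\kappa^\beta d\mu\le Dc_3^{-\beta}$. Integrate the claimed inequality, using (16) and $a^p\eta_i=a^{p-1}\eta_i^{1/\beta}=1$. We obtain
$$p\Big(1-\frac z{\eta_i}\Big)\le1+\delta-\frac{m_i}2+(p-1)+\frac C{\eta_i},$$
which implies (18).

*Step 3. Suppose that $\delta\le1$, $m_i\le4^{-p}$ and $\eta_i\ge2z$. If $j\ge i$ and $N_{j,z}\ne\emptyset$, then $\eta_j\le C\eta_i$.*

Take $x\in N_{j,z}$. Split the integral $T_{s_j}f(x)$ over $G_i$, over $G_i^c\cap\{|k|\le s_i\}$, and over $G_i^c\cap\{|k|>s_i\}$. Use Hölder's inequality on the first two sets and (14) on the third. By (16),
$$\tfrac12\eta_j^{1/\beta}\le\eta_j^{1/\beta}m_i^{1/p}+\eta_i^{1/\beta}\|f\|_p+pDc_2a_i\le\tfrac14\eta_j^{1/\beta}+C\eta_i^{1/\beta}.$$
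This proves Step 3.

*Step 4. Summation.* Let $\omega_j=\eta_j/(1+\delta\eta_j)$. On $N_j$ the integrand in (7) is at most $e^{L+2}\omega_je^j/\eta_j$. Since $r>1$, it suffices to show that for each $z$
$$\sum_{j\ge j_0}\omega_j\frac{e^j}{\eta_j}\,\nu(N_{j,z})\le CBz^{1-r}. \tag{19}$$
Let $C_3=4^p(2+C_2)$. When $\eta_j<C_3z$ we have $\omega_j\le C_3z/(1+\delta)$. Also $m_{j_0}\le1+\delta$. So (17), with $i=j_0$, takes care of these terms.

Let $i\ge j_0$ be the first index with $\eta_i\ge C_3z$ and $N_{i,z}\neq\emptyset$, if there is one. There are two cases.

- If $\delta\ge z/\eta_i$, then $m_i\le C\delta$ by (18), while $\omega_j\le1/\delta$ for all $j$.
- If $\delta<z/\eta_i$, then $\delta\le1$ and $m_i\le(2+C_2)z/\eta_i\le4^{-p}$. By Step 3, $\omega_j\le\eta_j\le C\eta_i$ whenever $j\ge i$ and $N_{j,z}\ne\emptyset$.

In either case $\omega_jm_i\le Cz$ for every nonzero term with $j\ge i$. Now (17) gives (19). ///

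**Note.** Step 1 does not use (6). Thus for any $A,L>0$, the conditions (5) and $[f]_L\le1$ alone imply
$$\int_E\frac{\exp\big[\frac\sigma A|Tf|^\beta\big]}{1+\frac\sigma A|Tf|^\beta}\,d\nu\le Ce^{\sigma L/A}\big(\nu(E)+B\|f\|_p^p\big),$$
provided that $T_1f$ converges absolutely. This covers Riesz critical kernels as well.

As in [FM3, Theorem 6], a converse requires some regularity in $x$. Suppose that $\nu(N)<\infty$. We call $k$ *regular* if there are $c,C>0$ with the following property. For each $x\in N$ and $s\ge1$ there is $U\subseteq N$, with $\nu(U)\ge cs^{-\sigma\beta}$, such that the mean $\bar k=\nu(U)^{-1}\int_Uk(x',\cdot)\,d\nu(x')$ satisfies
$$\int_M\big(|\rho|^\beta+|\rho||m_{x,s}|\big)d\mu\le C,\qquad\rho=\bar k-k_s(x,\cdot). \tag{20}$$

**Theorem 6.** *Assume (5) and (6), and let $k$ be regular. Let $\mathcal D\subseteq L^p(M)$ be a cone. Let $R$ be a functional on $\mathcal D$, positively homogeneous of degree $p$, with $0\le R(f)\le\|f\|_p^p$. The following are equivalent:*

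*a) for every $\theta\in(0,1)$, the integral $\int_N\exp[\frac\sigma A|Tf|^\beta]d\nu$ is bounded on $\{f\in\mathcal D:\|f\|_p^p-\theta R(f)\le1\}$;*

*b) for every $\theta\in(0,1)$ there is $L$ such that $\theta R\le R_L$ on $\mathcal D$.*

**Proof.** Corollary 2 shows that b) implies a). Assume a), fix $\theta$, and write $\mathcal E(f)=\|f\|_p^p-\theta R(f)$.

Take $x,s$ and $U$ as above. The mean of $Tf$ on $U$ is $\int\bar kf\,d\mu$; Fubini's theorem applies, by Theorem 1 for the kernel $|k|$. Jensen's inequality on $U$ and homogeneity give
$$\Big|\int_M\bar kf\,d\mu\Big|\le\mathcal E(f)^{1/p}\,\Theta_{L_1}(s)^{1/\beta},$$
for some $L_1\ge L_0$ independent of $f,x,s$. Hence, for $a>0$,
$$pa^{p-1}\Big|\int_M\bar kf\,d\mu\Big|\le\mathcal E(f)+(p-1)a^p\Theta_{L_1}(s).$$
Write $f=g+h$ as in (12), with $\epsilon=\frac12$. By (20), for any $\epsilon'>0$,
$$pa^{p-1}\Big|\int_M\rho f\,d\mu\Big|\le Ca^{p-1}\|g\|_p+Ca^p\le\epsilon'\Delta_{L_0}+C_{\epsilon'}a^p.$$
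The sum of the last two estimates bounds $pa^{p-1}|T_sf(x)|$. Rearranging,
$$\theta R(f)\le\Delta_{L_1}+\epsilon'\Delta_{L_0}+C_{\epsilon'}a^p\le(1+\epsilon')\Delta_L(f;x,s,a),$$
for some $L$ independent of $f,x,s,a$. By (8), $\theta R\le(1+\epsilon')R_L$. Since $\theta$ and $\epsilon'$ are arbitrary, b) follows. ///

**Note.** Suppose in addition that $\|k_s(x,\cdot)\|_\beta^\beta\ge A\beta\log s-C$ for all $x$ and $s$. Then
$$R_L(m_{x,s})\le\Delta_L(m_{x,s};x,s,1)=(p-1)\big(\Theta_L(s)-\|k_s(x,\cdot)\|_\beta^\beta\big)\le C_L.$$
Let $\psi$ be a bounded seminorm that is nondecreasing in $|f|$. If (11) holds with $E=N$ for one $\lambda>0$, then Theorem 6 forces (13). Therefore (11) holds either for every $\lambda\in(0,\lambda_1)$ or for no $\lambda>0$, and (13) decides which.

## 3. Optimality for the Riesz potential in $\mathbb R^n$

Let $0<\alpha<n$, and let $N=B(0,1)$ and $M=B(0,2)$ carry Lebesgue measure. Take $k(x,y)=|x-y|^{\alpha-n}$. Then (5) and (6) hold with $\beta=n/(n-\alpha)$, $\sigma=1$ and $A=|B_1|$, and $\|k_s(x,\cdot)\|_\beta^\beta\ge A\beta\log s$.

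The kernel is also regular. Let $d=s^{-1/(n-\alpha)}$ and $U=B(x,d)\cap N$. Then $|\rho|\le Cd^{\alpha-n}$ on $B(x,2d)$, and $|\rho(y)|\le Cd|x-y|^{\alpha-n-1}$ elsewhere. These bounds give (20). So Theorem 6 applies, and the next result settles the endpoint $\theta=1$.

**Theorem 7.** *For this kernel, with $E=N$ and any sufficiently large $L$, the following hold.*

*i) Inequality (7) fails if its denominator $Y$ is replaced by $\omega(Y)$, where $\omega>0$ is nondecreasing and $\omega(t)=o(t)$ at infinity. This is so even if we require $\|f\|_p^p\le1+\delta$, for any fixed $\delta>0$.*

*ii) The supremum of the integral in (9) is at least $c/(1-\theta)$, and it is infinite for $\theta=1$.*

**Proof.** We modify the test functions of [A1]. Let $\eta\ge1$, $0<\delta\le1$ and $\xi(y)=n\log(1/|y|)$. Define
$$v(\xi)=\min\big\{\xi\eta^{-1/p},\ \xi^{1/\beta},\ ((1+\delta)\eta)^{1/\beta}\big\},\qquad f(y)=A^{-1/p}|y|^{-\alpha}v'(\xi(y))\chi_N(y).$$
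Then $0\le v'\le\eta^{-1/p}$, and
$$\|f\|_p^p=\int_0^\infty(v')^pd\xi=1+\beta^{-p}\log(1+\delta)\le1+\delta.$$
For $|x|\le d\le1$, comparing $|x-y|^{\alpha-n}$ with $|y|^{\alpha-n}$ gives
$$\int_{|y|>2d}k(x,y)f(y)\,dy=A^{1/\beta}v\big(n\log(1/d)\big)+O(\eta^{-1/p}).$$
The integral of $kf$ over $|y|\le2d$ is $O(\eta^{-1/p})$ if $d=|x|$. The same is true of the integral of $k_sf$ if $d=\max\{|x|,s^{-1/(n-\alpha)}\}$. Since $v^{\beta-1}\le(2\eta)^{1/p}$, we conclude that
$$|T_sf(x)|^\beta\le A\beta\log s+C,\qquad|Tf(x)|^\beta=Av(\xi(x))^\beta+O(1),$$
uniformly in $\eta$ and $\delta$. Thus $[f]_L\le1$ for all $L\geq C$.

On $F=\{\eta\le\xi(x)\le(1+\delta)\eta\}$ we have $|Tf|^\beta\le C\eta$, and
$$\int_F\exp\big[|Tf|^\beta/A\big]dx\ge c\int_Fe^{\xi(x)}dx=cA\delta\eta.$$
Letting $\eta\to\infty$ proves i), and also the case $\theta=1$ of ii).

For $\theta<1$, take $\delta=1$ and $\eta=1/(1-\theta)$. Then $\|f\|_p^p-\theta R_L(f)\le1+1/\eta$. Dividing $f$ by $(1+1/\eta)^{1/p}$ changes $|Tf|^\beta$ on $F$ by a bounded amount. This proves ii). ///

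## 4. Connections with the Poincaré inequality: arbitrary open sets

Let $\alpha$ be an integer with $0<\alpha<n$, and put $p=n/\alpha$ and $\beta=n/(n-\alpha)$. As usual, $\nabla^\alpha=(-\Delta)^{\alpha/2}$ for even $\alpha$, and $\nabla^\alpha=\nabla(-\Delta)^{(\alpha-1)/2}$ for odd $\alpha$.

Recall from [A1] that $u=\Gamma*\nabla^\alpha u$ for $u\in C_c^\infty(\mathbb R^n)$. Here $\Gamma$ is homogeneous, smooth away from 0, and vector-valued for odd $\alpha$. It satisfies $|\Gamma(x)|=c_0|x|^{\alpha-n}$, and Adams' sharp constant is $\gamma(\nabla^\alpha)=(c_0^\beta|B_1|)^{-1}$.

For a nonempty open set $\Omega\subseteq\mathbb R^n$ and $1\le q<\infty$, let
$$\lambda_1(\Omega)=\inf\big\{\|\nabla^\alpha u\|_p^p:\ u\in C_c^\infty(\Omega),\ \|u\|_q=1\big\}\ge0.$$

**Theorem 8.** *Let $\nu$ be a Borel measure on $\mathbb R^n$ with $\nu(B(x,r))\le Qr^{\sigma n}$ for all $x$ and $r$, where $0<\sigma\le1$. For every nonempty open set $\Omega$ and every real $\lambda<\lambda_1(\Omega)$ there is $C$ such that*
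$$\int_E\exp\big[\sigma\gamma(\nabla^\alpha)|u|^\beta\big]d\nu\le C\big(1+\nu(E)\big)$$
*for all $u\in C_c^\infty(\Omega)$ with $\|\nabla^\alpha u\|_p^p-\lambda\|u\|_q^p\le1$.*

For $\lambda<0$ and $q=p$ this is the inequality of Ruf type in [FM2]. For Lebesgue measure, the test functions of [A1] show that the exponential constant is sharp. The inequality then fails for $\lambda>\lambda_1(\Omega)$, since the constraint is satisfied on a whole line. We do not characterize the sets for which it holds at $\lambda=\lambda_1(\Omega)$.

The functions $\nabla^\alpha u$ form only a subspace of $L^p$, so (13) does not suffice to reach $\lambda_1(\Omega)$. We use instead the following lemma, which is proved in the Appendix.

**Lemma 9.** *If $0<\lambda_*<\lambda_1(\Omega)$, there is $K$ such that*
$$\|u\|_q\le\lambda_*^{-1/p}\|\nabla^\alpha u-h\|_p+Ka$$
*whenever $u\in C_c^\infty(\Omega)$, $x\in\mathbb R^n$ and $|h(y)|\le a|x-y|^{-\alpha}\chi_{B(x,1)}(y)$.*

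**Proof of Theorem 8.** Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Let $G=\zeta\Gamma$ and $f=\nabla^\alpha u$. Integrate by parts in $((1-\zeta)\Gamma)*f$, and use that $\Gamma$ is a fundamental solution. This gives
$$u=G*f+\phi*u \tag{21}$$
for a fixed $\phi\in C_c^\infty(\mathbb R^n)$. The kernel $k(x,y)=G(x-y)$ satisfies (5) and (6), with $A=1/\gamma(\nabla^\alpha)$. Its Moser functions are bounded by $C|x-y|^{-\alpha}\chi_{B(x,1)}(y)$.

If $\lambda_1(\Omega)>0$, choose $\lambda'$ with $\max\{\lambda,0\}<\lambda'<\lambda_1(\Omega)$. Otherwise let $\lambda'=0$. For $u\ne0$ put
$$t=\|f\|_p^p-\lambda'\|u\|_q^p>0,\qquad t'=(\lambda'-\lambda)\|u\|_q^p,\qquad\tilde f=t^{-1/p}f.$$
By (21), $|u|\le t^{1/p}|G*\tilde f|+C(t')^{1/p}$. Since $t+t'\le1$, Hölder's inequality gives
$$|u|^\beta\le|G*\tilde f|^\beta+C^\beta.$$
If $\lambda'=0$, apply Theorem 1 to $\tilde f$. If $\lambda'>0$, apply Corollary 3 with $\mathcal D=\nabla^\alpha C_c^\infty(\Omega)$ and $\psi(\nabla^\alpha u)=\|u\|_q$. Condition (10) holds by Lemma 9, for any $\lambda_*\in(\lambda',\lambda_1(\Omega))$. ///

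Write $\exp_m(t)=\sum_{j>m}t^j/j!$, and let $m=\lceil p-2\rceil$.

**Corollary 10.** *For any open $\Omega\subseteq\mathbb R^n$ and any integer $\alpha\in(0,n)$, the inequality*
$$\int_\Omega\exp_m\big[\gamma(\nabla^\alpha)|u|^\beta\big]dx\le C,\qquad u\in W_0^{\alpha,p}(\Omega),\quad\|\nabla^\alpha u\|_p\le1, \tag{22}$$
*holds if and only if $\|u\|_p\le C\|\nabla^\alpha u\|_p$ on $W_0^{\alpha,p}(\Omega)$.*

**Proof.** By density and Fatou's lemma we may take $u\in C_c^\infty(\Omega)$. Assume the Poincaré inequality. Apply Theorem 8 with $q=p$, $\lambda=0$ and $E=\{|u|\ge1\}$, noting that $|E|\le\|u\|_p^p\le C$. Outside $E$ the integrand in (22) is at most $C|u|^p$. This proves (22).

Conversely, (22) gives $\|u\|_q\le C\|\nabla^\alpha u\|_p$ with $q=\beta(m+1)\ge p$. Apply this to $u\,\zeta((\cdot-z)/\ell)$ for $z\in(\ell/n)\mathbb Z^n$, use Hölder's inequality on $B(z,\ell)$, and sum the $p$-th powers. Let $D^j$ denote the array of all derivatives of order $j$. The standard interpolation and Calderón–Zygmund estimates give
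$$\|u\|_p\le C\ell^{\alpha-n/q}\sum_{j=0}^\alpha\ell^{-j}\|D^{\alpha-j}u\|_p\le C\ell^{\alpha-n/q}\|\nabla^\alpha u\|_p+C\ell^{-n/q}\|u\|_p.$$
For large $\ell$ the last term is absorbed. ///

## 5. Appendix

### Proof of Lemma 5

Integrating the distribution functions in (5), we get
$$\int_{|k|>s}|k|^bd\mu\le\frac{\beta D}{\beta-b}s^{b-\beta}\quad(0<b<\beta),\qquad\int_{|k|>s}|k|^bd\nu\le\frac{\sigma\beta B}{\sigma\beta-b}s^{b-\sigma\beta}\quad(0<b<\sigma\beta).$$
The case $b=1$ of the first estimate gives the first part of (14).

Next fix $b\in(0,1)$ with $(1-b)p<\sigma\beta$. Since $bp'<\beta$, there is $r\in(1,p)$ with $br'<\beta$. By Hölder's inequality,
$$(S_sg)^r\le\Big(\int_{|k|>s}|k|^{br'}d\mu\Big)^{r-1}\int_{|k|>s}|k|^{(1-b)r}g^rd\mu\le Cs^{br-\beta(r-1)}\int_{|k|>s}|k|^{(1-b)r}g^rd\mu.$$
Integrate in $x$, using $(1-b)r<\sigma\beta$. The resulting power of $s$ is $r-\beta(r-1)-\sigma\beta=(\beta-1)(p-r)-\sigma\beta$. ///

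### Proof of Lemma 9

We remove the singularity of $h$ with a doubly logarithmic cutoff. By translation, take $x=0$. Let $g=\nabla^\alpha u-h$ and $X=\|g\|_p+\|u\|_q$. By (21),
$$u=G*g+G*h+\phi*u.$$
We have $G\in L^t$ for $1\le t<\beta$, and $\|h\|_t\le C_ta$ for $1\le t<p$. So Young's inequality gives
$$\|u\|_{L^{2q}(B_1)}\le C(X+a). \tag{23}$$

Let $A_i=\{2^{-i-1}<|y|\le2^{-i}\}$ for $i\ge1$. We claim that, for $1\le j\le\alpha$,
$$\|D^{\alpha-j}u\|_{L^p(A_i)}\le C2^{-ij}i^{1/\beta}X+C(i)a. \tag{24}$$
Indeed, $|D^{\alpha-j}G|\le C|y|^{j-n}\chi_{B_1}$. The part of this kernel in $B_{2^{-i}}$ has $L^1$ norm at most $C2^{-ij}$. The remaining part has $L^\beta$ norm at most $C2^{i(\alpha-j)}i^{1/\beta}$, and $|A_i|^{1/p}\le C2^{-i\alpha}$. These facts bound the contribution of $G*g$.

The derivatives of $\phi*u$ are bounded by $C\|u\|_q$, so they contribute at most $C2^{-i\alpha}X$. Finally, $D^{\alpha-j}G$ and $h$ are both integrable and bounded away from the origin. Hence their convolution is at most $C(i)a$ on $A_i$. This proves (24).

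Given $l\ge1$, choose $l'$ so that $S=\sum_{i=l}^{l'}1/i\ge l$, and set
$$\varphi(y)=1-\frac1S\sum_{i=l}^{l'}\frac{\zeta(2^iy)}i.$$
Then $0\le\varphi\le1$, $\varphi=0$ near the origin, and $\varphi=1$ outside $B_{2^{-l}}$. The derivatives of $\varphi$ vanish outside $A_l\cup\dots\cup A_{l'}$, and $|D^j\varphi|\le C2^{ij}/(iS)$ on $A_i$. By Leibniz's rule and (24),
$$\|\nabla^\alpha(\varphi u)-\varphi\nabla^\alpha u\|_p\le C\Big(\sum_{i=l}^{l'}\frac{i^{p-1}}{(iS)^p}\Big)^{1/p}X+C(l)a=CS^{-1/\beta}X+C(l)a.$$
Moreover $\|\varphi\nabla^\alpha u\|_p\le\|g\|_p+C(l)a$. By (23) and Hölder's inequality,
$$\|(1-\varphi)u\|_q\le C2^{-ln/(2q)}(X+a).$$
Since $\varphi u\in C_c^\infty(\Omega)$, the definition of $\lambda_1(\Omega)$ now gives
$$\|u\|_q\le\lambda_1(\Omega)^{-1/p}\|g\|_p+\epsilon_l\big(\|g\|_p+\|u\|_q\big)+C(l)a,$$
where $\epsilon_l\to0$ as $l\to\infty$, independently of $u$ and $h$. Taking $l$ large proves the lemma. ///

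## References

[A1] Adams D.R., *A sharp inequality of J. Moser for higher order derivatives*, Ann. of Math. **128** (1988), 385–398.

[A2] Adams D.R., *A note on Riesz potentials*, Duke Math. J. **42** (1975), 765–778.

[AD] Adimurthi, Druet O., *Blow-up analysis in dimension 2 and a sharp form of Trudinger–Moser inequality*, Comm. Partial Differential Equations **29** (2004), 295–322.

[BE] Bianchi G., Egnell H., *A note on the Sobolev inequality*, J. Funct. Anal. **100** (1991), 18–24.

[BM] Battaglia L., Mancini G., *Remarks on the Moser–Trudinger inequality*, Adv. Nonlinear Anal. **2** (2013), 389–425.

[CX] Chemin J.-Y., Xu C.-J., *Inclusions de Sobolev en calcul de Weyl–Hörmander et champs de vecteurs sous-elliptiques*, Ann. Sci. École Norm. Sup. **30** (1997), 719–751.

[DM] DelaTorre A., Mancini G., *Improved Adams-type inequalities and their extremals in dimension 2m*, arXiv:1711.00892.

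[FM1] Fontana L., Morpurgo C., *Adams inequalities on measure spaces*, Adv. Math. **226** (2011), 5066–5119.

[FM2] Fontana L., Morpurgo C., *Sharp exponential integrability for critical Riesz potentials and fractional Laplacians on $\mathbb R^n$*, Nonlinear Anal. **167** (2018), 85–122.

[FM3] Fontana L., Morpurgo C., *Adams inequalities for Riesz subcritical potentials*, arXiv:1906.07784.

[GMO] Gérard P., Meyer Y., Oru F., *Inégalités de Sobolev précisées*, Séminaire sur les Équations aux Dérivées Partielles 1996–1997, École Polytechnique, Exp. IV.

[H] Hedberg L.I., *On certain convolution inequalities*, Proc. Amer. Math. Soc. **36** (1972), 505–510.

[IMN] Ibrahim S., Masmoudi N., Nakanishi K., *Trudinger–Moser inequality on the whole plane with the exact growth condition*, J. Eur. Math. Soc. **17** (2015), 819–835.

[L] Lions P.-L., *The concentration-compactness principle in the calculus of variations. The limit case, part 1*, Rev. Mat. Iberoamericana **1** (1985), 145–201.

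[LY] Lu G., Yang Y., *Adams' inequalities for bi-Laplacian and extremal functions in dimension four*, Adv. Math. **220** (2009), 1135–1170.

[MOR] Macedo A.C., de Oliveira J.F., Rocha F.S., *Adams–Trudinger–Moser inequalities of Adimurthi–Druet type regulated by the vanishing phenomenon and its extremals*, arXiv:2505.24297.

[MQ] Morpurgo C., Qin L., *Sharp Adams inequalities with exact growth conditions on metric measure spaces and applications*, arXiv:2211.02991.

[N] Nguyen V.H., *Improved Moser–Trudinger inequality of Tintarev type in dimension n and the existence of its extremal functions*, Ann. Global Anal. Geom. **54** (2018), 237–256.

[T] Tintarev C., *Trudinger–Moser inequality with remainder terms*, J. Funct. Anal. **266** (2014), 55–66.

[WZ] Wang X., Zhu M., *Improved singular Adams-type inequalities and the existence of extremals in dimension four*, arXiv:2611.28866.

[Y] Yang Y., *A sharp form of Moser–Trudinger inequality in high dimension*, J. Funct. Anal. **239** (2006), 100–126.
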